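\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\hwe}{hwe}
\DeclareMathOperator{\wwe}{wwe}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\wmin}{\mathring{w}}

\title[Explicit failures of the MacWilliams identities]
{Explicit failures of the MacWilliams identities \\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

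\begin{abstract}
By a theorem of MacWilliams, linear codes with equal Hamming weight
enumerators have duals with equal Hamming weight enumerators.  Wood
recently showed that the analogous statement is false for a large class
of other weights on finite fields.

We give a short proof of Wood's theorem by writing down the two codes in
closed form.  The proof uses only finite sums, gives an explicit length,
and does not require the weight to be nondegenerate or symmetric.
\end{abstract}

\maketitle

\section{Introduction}

The identities of MacWilliams \cite{MacW} express the Hamming weight
enumerator of the dual of a linear code $C \subseteq \F_q^n$ in terms of
that of $C$:
\[  \hwe_{C^\perp}(X,Y) = \size{C}^{-1} \hwe_C(X+(q-1)Y, X-Y) . \]
Any other weight $w$ has an enumerator $\wwe_C$ of its own.  For a formula
of this kind to exist, $w$ must \emph{respect duality}: whenever two linear
codes satisfy $\wwe_C = \wwe_D$, they must also satisfy
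$\wwe_{C^\perp} = \wwe_{D^\perp}$.

The Lee weight on $\Z/4\Z$ has this property \cite{HKCSS}.  Among the
weights that lack it are the Lee weight on $\Z/m\Z$ for $m \geq 5$
\cite{AW}, the homogeneous weight on $\Z/m\Z$ for composite $m \geq 6$
\cite{WoodHom}, and many maximally symmetric weights on chain rings and
matrix rings \cite{WoodMax}.  In \cite{Wood}, Wood added to this list all
weights on $\F_q$ that meet certain genericity conditions.  The purpose of
this paper is to give a simpler proof of that result, in the somewhat
stronger form of Theorem~\ref{thm:main}.

Wood prescribes the weights of the codewords and then solves for the codes.
This requires inverting a matrix indexed by orbits in $\F_q^2$, determining
the block structure of the inverse and of its square, and choosing a
parameter for which the solutions are nonnegative and a certain quadratic
does not vanish.  Our codes are given by formulas, so none of these steps
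arises.

The argument runs as follows.  Fix $a \in \F_q^\times$, and put
$f(x) = w(x) - w(ax)$.  We define two codes whose codewords are indexed by
$(x,y) \in \F_q^2$.  When $y=0$, corresponding codewords have equal weights.
When $y \neq 0$, the weights are $f(x)$ and $f(x/y)$, up to a common scaling
and shift.  The weight enumerators are therefore equal.  A count of dual
codewords with two nonzero entries then shows that the dual enumerators
differ unless $\sum_x f(x)^2$ takes one specific value, and the hypotheses
of the theorem exclude that value for some $a$.

Two ideas are taken from \cite{Wood}: to use codes of dimension $2$, given
by multiplicity functions, whose lists of weights are rearrangements of one
another; and to compare their duals at twice the least nonzero value of $w$.
We also use two standard devices: adding a constant to make multiplicities
positive, and summing a weight over scalar multiples to obtain a multiple of
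the Hamming weight.  What is new is the pair of codes \eqref{eq:codes}.
No result from the literature is used in the proofs.

\section{Preliminaries}

Throughout, a \emph{weight} is a function $w \colon \F_q \to \Z$ that
vanishes at $0$ and is positive elsewhere.  The weight of a vector is the
sum of the weights of its entries.  For a linear code $C \subseteq \F_q^n$,
let $C^\perp$ be its dual under the standard dot product, and let $A_j(C)$
be the number of codewords of weight $j$.  With $w_{\max}$ the largest value
of $w$ on $\F_q$, the \emph{$w$-weight enumerator} of $C$ is
\[  \wwe_C(X,Y) = \sum_j A_j(C) X^{n w_{\max} - j} Y^j . \]
Let $\wmin$ be the least value of $w$ on $\F_q^\times$, and set
\[  T = \sum_{x \in \F_q} w(x), \qquad
    M = \{ x \in \F_q \colon w(x) = \wmin \} . \]

The remaining notation is needed only to state the theorem and, in
Section~\ref{sec:final}, to finish its proof.  The \emph{symmetry group}
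$\sym(w)$ consists of those $u \in \F_q^\times$ with $w(ux) = w(x)$ for all
$x$.  Let $t$ be its index in $\F_q^\times$, and let $\al$ be a primitive
element of $\F_q$, so that $1, \al, \ldots, \al^{t-1}$ represent the cosets
of $\sym(w)$.  As in \cite{Wood}, put
\[  \breve{w} = \sum_{j=0}^{t-1} w(\al^j), \qquad
    c_m = c_m(w,w) = \sum_{j=0}^{t-1} w(\al^j) w(\al^{m+j}) . \]

\begin{thm}  \label{thm:main}
Let $w$ be a weight on $\F_q$ such that
\begin{itemize}
\item $M$ is a single $\sym(w)$-orbit, and
\item the numbers
$q c_1, \ldots, q c_{\lfloor t/2 \rfloor}, ((q-1)/t) \breve{w}^2$
are not all equal.
\end{itemize}
Then there are linear codes $C, D \subseteq \F_q^n$, of dimension $2$ and
length $n = (q^3-q)T$, with $\wwe_C = \wwe_D$ and
$A_{2\wmin}(C^\perp) \neq A_{2\wmin}(D^\perp)$.  Hence $w$ does not respect
duality.
\end{thm}

This contains \cite[Theorem~2.8]{Wood}, which assumes in addition that
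$-1 \in \sym(w)$, that $\sym(w) \neq \F_q^\times$, and that $w$ is
nondegenerate, i.e., that the matrix $(w(\al^{i+j}))_{0 \leq i,j < t}$ is
invertible.

\section{Multiplicity functions and dual codewords}

In all sums, $r$ ranges over $\F_q^\times$ and $s$ ranges over $\F_q$.  A
\emph{multiplicity function} $\eta$ assigns a positive integer $\eta(r,s)$
to each pair $(r,s) \in \F_q^\times \times \F_q$.  It determines a linear
code $C_\eta$ of length $n = \sum_{r,s} \eta(r,s)$, generated by the
$2 \times n$ matrix in which the column $r \langle 1, -s \rangle$ occurs
$\eta(r,s)$ times.  This matrix has rank $2$, so codewords correspond
bijectively to inputs $(x,y) \in \F_q^2$.  The codeword with input $(x,y)$
has weight
\begin{equation}  \label{eq:omega}
\omega(x,y) = \sum_{r,s} \eta(r,s) \, w(r(x-sy)) .
\end{equation}

For $a \in \F_q^\times$ and $g \colon \F_q^\times \to \Z$, define
\begin{align*}
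\kappa(a) &= \size{\{ (u,v) \in M \times M \colon u + av = 0 \}} , \\
Q(g) &= \sum_{u,v \in M} \sum_r g(r) \, g(-ur/v) .
\end{align*}
The following count is a version of \cite[Proposition~4.8]{Wood} that is
valid for every weight.

\begin{lem}  \label{lem:count}
For any multiplicity function $\eta$,
\[  2 A_{2\wmin}(C_\eta^\perp) = \sum_s Q(\eta(\cdot,s)) - n \kappa(1) . \]
\end{lem}

\begin{proof}
Let $\la_1, \ldots, \la_n$ be the columns.  None is zero, so a nonzero dual
codeword has at least two nonzero entries.  Its weight is thus $2\wmin$
precisely when it has exactly two nonzero entries and both lie in $M$.

Consider the quadruples $(i,j,u,v)$ with $u, v \in M$ and
$u \la_i + v \la_j = 0$.  If $\la_i = r \langle 1,-s \rangle$, the equation
says that $\la_j = (-ur/v) \langle 1,-s \rangle$, so there are
$\sum_s Q(\eta(\cdot,s))$ quadruples in all.  Of these, $n \kappa(1)$ have
$i=j$.  The others count each dual codeword of weight $2\wmin$ twice.
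\end{proof}

\section{Constructing a pair of codes}  \label{sec:codes}

In this section $w$ is an arbitrary weight.  Fix $a \in \F_q^\times$ and,
using the Kronecker delta, set
\[  \varphi(r) = \delta_{r,1} - \delta_{r,a}, \qquad
    f(x) = w(x) - w(ax), \qquad N = (q+1)T . \]
Note that
\begin{equation}  \label{eq:zero}
\sum_r \varphi(r) = 0, \qquad \sum_s f(s) = 0 .
\end{equation}
Let $C$ and $D$ be the codes with multiplicity functions
\begin{equation}  \label{eq:codes}
\begin{aligned}
\eta_C(r,s) &= N + qT \delta_{s,0} \, \varphi(r) , \\
\eta_D(r,s) &= N - q f(s) + T \varphi(r) .
\end{aligned}
\end{equation}
These integers are positive, because $\size{\varphi(r)} \leq 1$ and
$\size{f(s)} < T$.  By \eqref{eq:zero}, both codes have length
$n = q(q-1)N = (q^3-q)T$.

\begin{prop}  \label{prop:same}
The codes $C$ and $D$ satisfy $\wwe_C = \wwe_D$.
\end{prop}

\begin{proof}
For $z \in \F_q$ we have $\sum_r \varphi(r) w(rz) = f(z)$, while
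$\sum_r w(rz)$ equals $T$ if $z \neq 0$ and $0$ if $z=0$.  Let $h(x,y)$ be
the number of $s$ with $sy \neq x$.  Summing over $r$ in \eqref{eq:omega}
gives
\begin{align*}
\omega_C(x,y) &= NT h(x,y) + qT f(x) , \\
\omega_D(x,y) &= NT h(x,y) - qT \sum_{s \colon sy \neq x} f(s)
                 + T \sum_s f(x-sy) .
\end{align*}
We evaluate the last two sums using \eqref{eq:zero}.  If $y=0$, the first is
either empty or taken over all of $\F_q$, so it vanishes, and the second
equals $q f(x)$.  If $y \neq 0$, the first equals $-f(x/y)$, the second
vanishes, and $h(x,y) = q-1$ for every $x$.  Therefore
\[  \omega_D(x,y) = \begin{cases}
\omega_C(x,0), & y = 0, \\
\omega_C(x/y,y), & y \neq 0 .
\end{cases} \]
For each $y$, then, the list $\omega_D(\cdot,y)$ is a rearrangement of
$\omega_C(\cdot,y)$.
\end{proof}

\begin{prop}  \label{prop:dual}
We have $A_{2\wmin}(C^\perp) = A_{2\wmin}(D^\perp)$ if and only if
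\begin{equation}  \label{eq:identity}
q \size{M}^2 \sum_s \bigl( w(s) - w(as) \bigr)^2
   = 2T^2 \bigl( \kappa(1) - \kappa(a) \bigr) .
\end{equation}
\end{prop}

\begin{proof}
Each of the functions $\eta_C(\cdot,s)$, $\eta_D(\cdot,s)$ has the form
$b + c\varphi$ with $b, c$ constant.  Since $\varphi$ sums to zero,
\[  Q(b + c\varphi) = (q-1) \size{M}^2 b^2 + c^2 Q(\varphi) . \]
Summing over $s$ and using $\sum_s f(s) = 0$, we find
\begin{align*}
\sum_s Q(\eta_C(\cdot,s)) &= (q-1) \size{M}^2 q N^2 + q^2 T^2 Q(\varphi) , \\
\sum_s Q(\eta_D(\cdot,s)) &= (q-1) \size{M}^2
   \Bigl( q N^2 + q^2 \sum_s f(s)^2 \Bigr) + q T^2 Q(\varphi) .
\end{align*}
The codes have equal lengths, so Lemma~\ref{lem:count} gives
\[  A_{2\wmin}(D^\perp) - A_{2\wmin}(C^\perp)
 = \binom{q}{2} \Bigl( q \size{M}^2 \sum_s f(s)^2 - T^2 Q(\varphi) \Bigr) . \]
It remains to observe that
\[  Q(\varphi) = \sum_{u,v \in M} \bigl( \varphi(-u/v) - \varphi(-ua/v) \bigr)
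    = 2\kappa(1) - 2\kappa(a) .  \qedhere \]
\end{proof}

\section{Final arguments}  \label{sec:final}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
By Propositions~\ref{prop:same} and~\ref{prop:dual}, it suffices to find
$a \in \F_q^\times$ for which \eqref{eq:identity} fails.  Suppose instead
that \eqref{eq:identity} holds for every $a$, and write $H = \sym(w)$.

Take $a=-1$.  As $\kappa(-1) = \size{M} \geq \kappa(1)$, the right side of
\eqref{eq:identity} is at most $0$.  Every square on the left must vanish,
so $-1 \in H$.  Because $M$ is a coset of $H$, it follows that
$\kappa(1) = \size{M} = \size{H}$ and that $\kappa(a) = 0$ for $a \notin H$.

Next take $a = \al^m$, with $1 \leq m \leq t-1$.  The sum in
\eqref{eq:identity} equals $2 \size{H} (c_0 - c_m)$, and
$T = \size{H} \breve{w}$.  After division by $2\size{H}^3$,
\eqref{eq:identity} reads $q(c_0 - c_m) = \breve{w}^2$.  Thus
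$qc_1, \ldots, qc_{t-1}$ all equal $\gamma = qc_0 - \breve{w}^2$.  From
$\breve{w}^2 = c_0 + c_1 + \cdots + c_{t-1}$ we obtain
$q \breve{w}^2 = \breve{w}^2 + t\gamma$, and so
\begin{equation}  \label{eq:allequal}
qc_1 = \cdots = qc_{t-1} = qc_0 - \breve{w}^2 = \frac{q-1}{t} \, \breve{w}^2 .
\end{equation}
This contradicts the second hypothesis.
\end{proof}

\begin{rem}  \label{rem:general}
No hypothesis on $w$ was made in Section~\ref{sec:codes}.  Hence
\emph{every} weight on $\F_q$ that respects duality satisfies
\eqref{eq:identity} for all $a \in \F_q^\times$, and in particular satisfies
$w(-x) = w(x)$.  If, moreover, $M$ is a single orbit, then
\eqref{eq:allequal} holds.
\end{rem}

\section{Examples}

We close with two illustrations and an application.  None of them is needed
for Theorem~\ref{thm:main}.

\begin{ex}
The Euclidean weight on $\F_5$ takes the values $0,1,4,4,1$ at $0,1,2,3,4$.
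Here $T=10$, $N=60$, and $M = \{\pm 1\}$.  For $a=2$ we have $f(\pm 1) = -3$
and $f(\pm 2) = 3$.  The multiplicities, listed for $r = 1,2,3,4$, are
\[  \begin{array}{c|c|c|c}
 & s=0 & s = \pm 1 & s = \pm 2 \\ \hline
\eta_C & 110, 10, 60, 60 & 60, 60, 60, 60 & 60, 60, 60, 60 \\
\eta_D & 70, 50, 60, 60 & 85, 65, 75, 75 & 55, 35, 45, 45
\end{array} \]
Both codes have length $1200$, and at $X=1$ both have weight enumerator
\[  1 + 8Y^{2250} + 4Y^{2400} + 8Y^{2550} + 2Y^{2850} + 2Y^{3150} . \]
Lemma~\ref{lem:count} gives $A_2(C^\perp) = 147800$ and
$A_2(D^\perp) = 151000$.
\end{ex}

\begin{ex}
Consider the weight on $\F_9$ with value $1$ on nonsquares and $2$ on
nonzero squares, and the weight on $\F_{25}$ with values $2$ and $3$ on the
corresponding sets.  Both satisfy \eqref{eq:identity} for all $a$: the two
sides vanish when $a$ is a square, and otherwise they equal $1152$ over
$\F_9$ and $86400$ over $\F_{25}$.  According to \cite[\S 9]{Wood}, the first
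weight respects duality and the second does not.  So the necessary condition
\eqref{eq:identity} is not sufficient.
\end{ex}

The \emph{power weights} on $\Z/m\Z$ are given by
$w^{(\ell)}(x) = \size{x}^\ell$ for $-m/2 < x \leq m/2$.  Wood conjectures in
\cite[\S 9]{Wood} that they fail to respect duality when $\ell \geq 2$ and
$m \geq 4$.  For prime $m$, the hypotheses of \cite[Theorem~2.8]{Wood} are
supported there, in general, only by numerical evidence.  With nondegeneracy
no longer required, the prime case of the conjecture follows quickly.

\begin{cor}
If $p \geq 5$ is prime and $\ell \geq 2$ is an integer, then $w^{(\ell)}$
does not respect duality over $\F_p$.
\end{cor}

\begin{proof}
Here $M = \sym(w^{(\ell)}) = \{\pm 1\}$ and $t = (p-1)/2 \geq 2$.  Put
$S_k = \sum_{j=1}^t j^k$, so that $\breve{w} = S_\ell$ and $c_0 = S_{2\ell}$.
If duality were respected, then Remark~\ref{rem:general} and the last
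equality in \eqref{eq:allequal} would give $p S_{2\ell}/S_\ell^2 = 3$.

By H\"older's inequality, $L(k) = \log S_k$ is a convex function of the real
variable $k$.  Hence $L(2k) - 2L(k)$, whose derivative is
$2L'(2k) - 2L'(k)$, is nondecreasing for $k \geq 0$.  The formulas
$S_2 = p\,t(t+1)/6$ and $S_4 = (3t^2+3t-1) S_2/5$ now yield
\[  \frac{p S_{2\ell}}{S_\ell^2} \geq \frac{p S_4}{S_2^2}
    = \frac{18}{5} - \frac{6}{5t(t+1)} \geq \frac{17}{5} > 3 .  \qedhere \]
\end{proof}

\end{document}
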